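\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathbb N_0}
\DeclareMathOperator{\supp}{supp}

\title{Lexicographic Composition of Many Choice Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several components choose in turn from one menu, and a designer restricts
each in light of what has already been chosen. Horan and Manjunath
characterized the exclusions that preserve path independence for two
responsive components and infinitely many items. We give a characterization
for any number of components, finitely or infinitely many items, and
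exclusions and capacities that may depend on the menu and on all earlier
choices. It has a closed form when items are plentiful. When items cannot
be shared, we also treat arbitrary hereditary constraints.
\end{abstract}

\section{Introduction}

An institution's choice is often assembled from the choices of its parts.
Divisions, reserve categories or single seats select from a menu in a fixed
order, and the institution takes whatever they select.\footnote{The
slot-specific priorities of \cite{KS} are a leading example.} The designer
does not control how a component ranks the items, but can restrict it in
light of earlier selections. Restrictions of this kind include:
\begin{itemize}
\item Private goods: an item that has been picked is withdrawn.
\item Shared goods: an item is withdrawn once a given number of components
have picked it.
\item Soft quotas: a component is skipped once enough items have been picked.
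\item Capacity transfers: seats left vacant pass to later components.
\end{itemize}

Matching theory asks that the resulting choice function be path independent
\citep{Plott,CY}. This is known to hold for private goods \citep{CY}, for
unlimited sharing \citep{AM}, and for capacity transfers that are monotone
in vacancies (\citealp{West}; see \citealp{AT} for contracts). These are
sufficient conditions. The one characterization that we know of is
Theorem~1 of \cite{HM}. It concerns two responsive components, an infinite
set of items, and exclusions that depend on the first choice alone. Horan
and Manjunath reach more components by nesting their binary operation, and
show that nesting limits what later stages can remember. They close by
asking what happens when restrictions depend on the menu and the entire
sequence of earlier choices, and they single out variable capacities as the
case to study next.

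We answer this question for exclusions and capacities. Dependence on the
menu turns out to add nothing (Proposition~\ref{p:menu}). Our main result,
Theorem~\ref{t:main}, describes the permissible dependence on earlier
choices when items are plentiful. A component's capacity can depend only on
\emph{how many} items each predecessor picked. Whether an item can be picked
again can depend only on those numbers and on who already holds that item.
The capacities must ration quantities in a substitutable way. Finally, each
item must be awarded by a path independent choice function \emph{over the
components}, which weakly expands as demand rises. The theorem of Horan and
Manjunath is the case of two components and no capacities. As a consequence,
we find the exact condition on capacity transfers that also preserves size
monotonicity (Proposition~\ref{p:sm}). It does not require monotonicity in
vacancies.

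We then drop the assumption that items are plentiful.
Theorem~\ref{t:all} is a characterization with no assumption on the items or
on the exclusions and capacities. It yields the version of Horan and
Manjunath's theorem for finitely many items (Proposition~\ref{p:finite}).
For private goods, Theorem~\ref{t:private} lets the designer impose any
hereditary family of feasible sets. The family must come from a fixed
matroid, and scarcity allows exactly one new kind of information to be used.
When items are both scarce and shared, deciding what information can be used
is NP-hard (Proposition~\ref{p:hard}).

Section~\ref{s:def} presents the model and Section~\ref{s:main} the main
result. Section~\ref{s:sm} adds size monotonicity, Section~\ref{s:scarce}
deals with scarce items, and Section~\ref{s:disc} concludes. The appendix
contains the proofs.

\section{Definitions}\label{s:def}

The set $X$ of \textbf{items} is nonempty, and finite or countably infinite.
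A \textbf{menu} is a finite subset of $X$, and $[X]^*$ is the set of menus.
We write $\NN=\{0,1,\dots\}$, $I+x=I\cup\{x\}$ and $I-x=I\setminus\{x\}$.

A \textbf{choice function} $C$ selects $C(Y)\subseteq Y$ from each menu $Y$.
It satisfies \textbf{substitutes} if $Y\subseteq Y'$ implies
$C(Y')\cap Y\subseteq C(Y)$, and \textbf{consistency} if
$C(Y')\subseteq Y\subseteq Y'$ implies $C(Y)=C(Y')$. Together these are
equivalent to \textbf{path independence}, the identity
$C(Y\cup Y')=C(C(Y)\cup C(Y'))$ \citep{AM}.

There are $n$ \textbf{responsive components}. Each has a linear order over
$X\cup\{\varnothing\}$ and a \textbf{quota} in $\NN$. The items that it ranks
above $\varnothing$ are \textbf{acceptable}.

A \textbf{protocol} assigns a family $\F(h)\subseteq[X]^*$ of feasible sets
to each list $h=(Z_1,\dots,Z_{k-1})$ of finite sets, $1\le k\le n$. Each
family is \textbf{hereditary}: it contains $\emptyset$ and is closed under
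taking subsets. Given a menu $Y$ and the earlier picks $h$, component $k$
goes through its acceptable items in $Y$ from best to worst. It picks an
item whenever doing so keeps its set $Z_k$ in $\F(h)$ and within its quota.
The \textbf{lexicographic composition} is the choice function
\[
C(Y)=Z_1\cup\dots\cup Z_n.
\]
A protocol \textbf{preserves} a property if the composition has that
property for all responsive components. Two protocols are
\textbf{equivalent} if they always give the same composition.

A \textbf{history} is a list $h=(Z_1,\dots,Z_l)$ with $Z_j\in\F(h_{<j})$ for
each $j$. The subscript ${<}j$ denotes the part of a list, vector or set of
indices that precedes $j$. Only the values of $\F$ at histories matter. A
\textbf{stage-$k$} history is one of length $k-1$, and $o_k$ is the stage-$k$
history whose entries are all empty. We write $h'=(Z'_1,Z'_2,\dots)$ and
\[
U(h)=\bigcup\nolimits_j Z_j,\qquad s(h)=(|Z_1|,\dots,|Z_l|),\qquad
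S_a(h)=\{j:a\in Z_j\}
\]
for the items used, the \textbf{size vector}, and the \textbf{holders} of $a$.

Two classes of protocols concern us. An \textbf{exclusion protocol} has the
form
\[
\F(h)=\{I\in[X]^*: I\subseteq A(h),\ |I|\le Q(h)\}.
\]
Here $A(h)$ is the set of items \textbf{offered}, its complement is excluded,
and $Q(h)\in\NN\cup\{\infty\}$ is the \textbf{cap}. By convention, $Q(h)=0$
exactly when $A(h)=\emptyset$. A stage is \textbf{uncapped} if all of its
nonzero caps are infinite. A protocol is \textbf{private} if every member of
$\F(h)$ is disjoint from $U(h)$. The model of \cite{HM} is the uncapped
exclusion protocol with $X$ infinite, $n=2$, $A(o_1)=X$ and
$A(Z)=X\setminus E(Z)$, where $E$ is their exclusion function.

Deleting items that no component picks leaves every pick unchanged. So every
protocol preserves consistency, and only substitutes is at issue.

\section{Path Independence with Many Components}\label{s:main}

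We consider in turn the menu, the caps and the reuse of items, and then
combine our findings.

\subsection{The Menu}

A \textbf{menu-dependent protocol} uses a hereditary family $\F(Y,h)$ in
place of $\F(h)$ when the menu is $Y$. Our definition loses nothing by
omitting this possibility.\footnote{\cite{HKW} study allotments of capacity
that vary with the menu. What rules these out here is that one protocol must
work for all components.}

\begin{proposition}\label{p:menu}
A menu-dependent protocol that preserves consistency is equivalent to a
protocol that ignores the menu. If the former is an exclusion protocol, or
is private, then the latter can be taken to be so too.
\end{proposition}

\subsection{Pools and Caps}

Fix an exclusion protocol. The \textbf{pool} of component $k$ is
$B_k=A(o_k)$. A history is \textbf{open} if it offers a new item, that is, if
$A(h)\not\subseteq U(h)$.

\begin{claim}\label{c:pool}
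If an exclusion protocol preserves path independence, then
$A(h)\setminus U(h)=B_k\setminus U(h)$ at each open stage-$k$ history $h$.
\end{claim}

Let $m$ be the supremum of $\sum_j|Z_j|$ over all histories. A set is
\textbf{large} if it has at least $3m+3$ items, which means that it is
infinite when $m=\infty$. A stage is \textbf{rich} if each set that it offers
is empty or large. The protocol is \textbf{rich} if stages $1,\dots,n-1$ are
rich and stage $n$ is rich or uncapped. Every protocol in the model of
\cite{HM} is rich. So is a protocol on a finite set whose nonempty offers
are large relative to its total capacity.

A \textbf{system of caps} consists of functions
$q_k:\NN^{k-1}\to\NN\cup\{\infty\}$ for $k=1,\dots,n$. It rations a vector
$d$ of demands, of any length up to $n$, to the vector $\sigma(d)$ given by
\[
\sigma_k(d)=\min\{d_k,\ q_k(\sigma_{<k}(d))\}.
\]
The system is \textbf{monotone} if each $q_k(\sigma_{<k}(d))$ is
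nonincreasing in $d$. Equivalently, the unmet demand $d-\sigma(d)$ is
nondecreasing in $d$. This is the substitutes property for quantities
(compare \citealp{AG}).

Call $s$ \textbf{feasible} if $\sigma(s)=s$. For feasible vectors of equal
length, write $s\preceq s'$ if
\[
s'_j\ge\min\{s_j,\ q_j(s'_{<j})\}\quad\text{for each }j.
\]
In words, a component picks fewer items only if its cap forces it to. If
$d\le d'$, then $\sigma(d)\preceq\sigma(d')$. Conversely, if $s\preceq s'$,
then induction on the coordinates gives $s'=\sigma(s\vee s')$, where $\vee$
is the coordinatewise maximum. So the caps are monotone if and only if
\begin{equation}\label{e:Q}
s\preceq s'\ \text{ implies }\ q_k(s)\ge q_k(s')
\end{equation}
for each $k$ and all feasible vectors of length $k-1$.

\begin{claim}\label{c:caps}
If a rich exclusion protocol preserves path independence, then there is a
monotone system of caps with the following property. A stage-$k$ history $h$
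with $B_k\not\subseteq U(h)$ is open if and only if $q_k(s(h))>0$, and in
that case $Q(h)=q_k(s(h))$.
\end{claim}

\subsection{Reuse}

A \textbf{system of reuse} consists of sets $T_k(s,S)\subseteq X$, for
$s\in\NN^{k-1}$ and $S\subseteq\{1,\dots,k-1\}$, such that
$T_k(s,\emptyset)$ is a set $B_k$ that does not depend on $s$. At a stage-$k$
history it makes available the items in
\[
V(h)=\{a\in X: a\in T_k(s(h),S_a(h))\}.
\]

It helps to view such a system from the side of an item $a$. Fix caps and a
feasible vector $s$. Suppose that the components in a set
$W\subseteq\supp s=\{j:s_j>0\}$ request $a$. The set $\tau^s_a(W)$ of those
that receive it is defined recursively by
\[
k\in\tau_a^s(W)\iff k\in W\ \text{ and }\
a\in T_k\bigl(s_{<k},\,\tau^s_a(W)_{<k}\bigr).
\]
Thus $\tau_a^s$ is a consistent choice function over components. The system
of reuse is \textbf{monotone} if, for each item $a$,
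\begin{enumerate}
\item each $\tau^s_a$ is path independent, and
\item $\tau_a^s(W)\subseteq\tau_a^{s'}(W)$ whenever $s\preceq s'$ and
$W\subseteq\supp s\cap\supp s'$.
\end{enumerate}
Equivalently, whenever $s\preceq s'$, $W\subseteq\supp s$ and
$W'\subseteq W\cap\supp s'$,
\begin{equation}\label{e:R}
\tau_a^s(W)\cap W'\subseteq\tau_a^{s'}(W').
\end{equation}
For example, awarding an item to the first $c$ requesters whose pools contain
it is monotone. Private goods are the case $c=1$.

\begin{claim}\label{c:reuse}
If a rich exclusion protocol preserves path independence, then there is a
system of reuse, monotone for the caps of Claim~\ref{c:caps}, such that
$A(h)=V(h)$ at each open history.
\end{claim}

\subsection{The Characterization}

A protocol is \textbf{monotone cardinal} if there are monotone systems of
caps and of reuse such that, at each stage-$k$ history,
\[
\F(h)=\{I\in[X]^*: I\subseteq V(h),\ |I|\le q_k(s(h))\}.
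\]

\begin{theorem}\label{t:main}
A rich exclusion protocol preserves path independence if and only if it is
equivalent to a monotone cardinal protocol. The ``if'' part does not require
richness.
\end{theorem}

The equivalence is very close to equality. The two protocols in the proof can
differ only at last-stage histories where neither offers a new item. If every
stage is rich, they agree at all histories.

To recover Theorem~1 of \cite{HM}, take their model. Then $q_2$ is
nonincreasing with values in $\{0,\infty\}$, so it is given by a threshold
$t$. Put $K=X\setminus B_2$, $T^0=\emptyset$ and $T^l=T_2(l,\{1\})$ for
$0<l<t$. The first condition on reuse says that $T^l\cap K=\emptyset$, and
the second that the sets $T^l$ increase with $l$. Hence
\[
E(Z)=(Z\setminus T^{|Z|})\cup K\ \text{ if }|Z|<t,\qquad
Z\cup E(Z)=X\ \text{ otherwise}.
\]
This is their class of exclusion functions that are \textbf{threshold-linear
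with cardinal reuse}.\footnote{Here and in Proposition~\ref{p:finite} we
disregard the value of $Z\cap E(Z)$ when $Z\cup E(Z)=X$, since it cannot
affect the composition.}

\begin{example}
\textbf{Soft quotas.} Let $X$ be infinite and the first component
unrestricted. Component $k\ge2$ chooses freely among the unused items if
fewer than $t_k\in\{1,2,\dots,\infty\}$ items have been picked, and is
skipped otherwise. This preserves path independence if and only if the finite
thresholds are nonincreasing in $k$. Indeed, if no earlier threshold is below
$t_k$, then component $k$ is active exactly when $d_1+\dots+d_{k-1}<t_k$. If
instead $t_j<t_k<\infty$ for some $j<k$, take $d_1=t_j-1$, $d_j=t_k$ and all
other demands zero. Raising $d_1$ by one shuts out $j$ and activates $k$.

In particular, the common soft quota discussed by \cite{HM} preserves path
independence for every $n$. Iterating their theorem does not show this,
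because the intermediate compositions need not be size monotonic.
\end{example}

\section{Preserving Size Monotonicity}\label{s:sm}

A choice function is \textbf{size monotonic} if $Y\subseteq Y'$ implies
$|C(Y)|\le|C(Y')|$. Requiring this as well eliminates reuse and limits how
fast the caps can fall.

\begin{proposition}\label{p:sm}
An exclusion protocol all of whose stages are rich preserves path
independence and size monotonicity if and only if it is private and monotone
cardinal, with $\sum_k\sigma_k(d)$ nondecreasing in $d$.
\end{proposition}

\cite{West} and \cite{AT} assume that caps depend only on the numbers of
earlier vacancies. They also assume that caps are nondecreasing in those
numbers, and bound the rate of change. Proposition~\ref{p:sm} shows that, for
components that may have quotas of their own, dependence on numbers alone is
forced. Monotonicity in vacancies is not.

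\begin{example}
Let $q_1=1$ and $q_2=2-s_1$. Let $q_3=1$ if $s_2=0$ and $q_3=0$ otherwise.
Then $q_3(\sigma_{<3}(d))=1$ exactly when $d_2=0$, so the caps are monotone.
Total rationed demand is nondecreasing as well. Yet the size vector $(0,1)$
leaves vacancies $(1,1)$ and gives $q_3=0$, while $(1,0)$ leaves vacancies
$(0,1)$ and gives $q_3=1$.
\end{example}

\section{Scarce Items}\label{s:scarce}

Without richness, later stages can use more than the sizes of earlier picks.

\begin{example}\label{x:scarce}
Components 1 and 2 choose from $\{a,b\}$ without reuse. Component 3 is
offered a third item $x$ unless the history is $(\{a\},\{b\})$. If a menu
generates that history, so does every larger menu. Path independence is
therefore preserved, although $(\{a\},\{b\})$ and $(\{b\},\{a\})$ are treated
differently.
\end{example}

\subsection{Arbitrary Exclusion Protocols}

Let $h$ and $h'$ be histories of equal length. Component $j$ \textbf{gains}
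if $Z'_j\setminus Z_j$ meets $U(h)\cap A(h_{<j})$. It \textbf{drops} if
$Z_j\setminus Z'_j$ meets $A(h'_{<j})$. Write $h\to h'$ if no component does
both, and
\begin{align*}
|Z_j|&\ge\min\{|Z'_j|,\,Q(h_{<j})\}&&\text{whenever $j$ gains},\\
|Z'_j|&\ge\min\{|Z_j|,\,Q(h'_{<j})\}&&\text{whenever $j$ drops}.
\end{align*}
These are exactly the changes of history that enlarging a menu can cause
(Lemma~\ref{l:arrow}). For stage-$k$ histories the relation involves only
earlier stages, so the next result can be applied one stage at a time.

\begin{theorem}\label{t:all}
An exclusion protocol preserves path independence if and only if, at each
stage $k$:
\begin{enumerate}[label=(\roman*)]
\item $A(h)\setminus U(h)=B_k\setminus U(h)$ for each open history $h$.
\item If $h\to h'$, $h'$ is open and $B_k\not\subseteq U(h)\cup U(h')$, then
$h$ is open and, with $N=U(h')\setminus U(h)$,
\[
A(h)\cap U(h)\subseteq A(h')\quad\text{and}\quad
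Q(h)\ge\min\{Q(h'),\,|A(h)\setminus N|\}.
\]
\end{enumerate}
\end{theorem}

For two components, this identifies precisely the boundary cases that
\cite{HM} avoid by taking $X$ infinite.

\begin{proposition}\label{p:finite}
In the model of \cite{HM}, but with $2\le|X|<\infty$, an exclusion function
$E$ preserves path independence if and only if
\begin{enumerate}
\item $E$ is threshold-linear with cardinal reuse on the sets of at most
$|X|-2$ items, and
\item if $x\notin E(X-x)$, then $x\notin E(Z)$ and
$Z\cap E(X-x)\subseteq E(Z)$ for each $Z\subseteq X-x$.
\end{enumerate}
\end{proposition}

\subsection{Private Goods Under General Constraints}

For private goods we can handle any hereditary families. A \textbf{matroid}
is a hereditary family $M$ with the augmentation property: if $I,J\in M$ and
$|I|<|J|$, then $I+y\in M$ for some $y\in J\setminus I$.

Put $M_k=\F(o_k)$. An \textbf{allocation} is a list $(Z_1,\dots,Z_l)$,
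$l\le n$, of pairwise disjoint sets with $Z_j\in M_j$. An item is
\textbf{indispensable} for $s$ if every allocation with size vector $s$ uses
it.\footnote{If each $M_j$ consists of all finite subsets of a pool $B_j$,
then Hall's theorem identifies these items. They are the members of the sets
$\bigcup_{j\in J}B_j$ that have exactly $\sum_{j\in J}s_j$ items. In
Example~\ref{x:scarce}, $a$ and $b$ are indispensable for $(1,1)$.} Two
allocations are \textbf{alike} if they have the same size vector and give
each item indispensable for it to the same component.

A history $h'$ is an \textbf{increment} of $h$ if one component takes one
more unused item and the later components give up only what they must.
Formally, for some $i$ and $y\notin U(h)$, we have $h'_{<i}=h_{<i}$ and
$Z'_i=Z_i+y$, and each later $Z'_j$ is a maximal subset of $Z_j$ that belongs
to $\F(h'_{<j})$.

\begin{theorem}\label{t:private}
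A private protocol preserves path independence if and only if:
\begin{enumerate}[label=(P\arabic*)]
\item Each $M_k$ is a matroid, and each stage-$k$ history $h$ has a cap
$Q(h)$ such that
$\F(h)=\{I\in M_k: I\cap U(h)=\emptyset,\ |I|\le Q(h)\}$.
\item If two allocations are alike and one is a history, so is the other.
\item If $h'$ is an increment of $h$, then each $I\in\F(h')$ that is disjoint
from $U(h)$ belongs to $\F(h)$.
\end{enumerate}
\end{theorem}

So earlier picks affect a component only by removing items and changing its
cap. Feasibility of an allocation depends only on its sizes and on who holds
its indispensable items. For a single component, the connection between
matroids and path independent greedy choice is known (see \citealp{Fl} and
\citealp{EMY}). The necessity of (P2) relies on a reconfiguration theorem of
\cite{Han}.

\subsection{Scarce and Shared Items}

Theorems~\ref{t:main} and~\ref{t:private} each reduce a history to a simple
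summary. One would like such a summary for all exclusion protocols. Fix the
first $n-1$ stages of an exclusion protocol that preserves path independence,
and an item $x$ that they never offer. Two stage-$n$ histories are
\textbf{inseparable} if every last stage that preserves path independence
offers $x$ at both or at neither.

\begin{proposition}\label{p:hard}
It is NP-hard to decide whether two histories with the same size vector are
inseparable. This holds even if the first $n-1$ stages are uncapped and
monotone cardinal, and are specified by finite pools and a list of rules of
the form ``$j$ cannot pick $v$ if $i$ has picked it.''
\end{proposition}

Unless $\mathrm P=\mathrm{NP}$, then, no summary computable in polynomial
time captures exactly what a later stage may condition on.

\section{Discussion}\label{s:disc}

A designer who observes the menu and every pick can use little of that
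information. When items are plentiful, she can use the number of picks made
by each component and, for each item separately, its holders. Scarcity adds
to this, in a way that is simple for private goods and computationally hard
for shared ones.

Our results cover all exclusion protocols and all private protocols. They do
not cover protocols that combine reuse with hereditary constraints other than
exclusions and caps, or components whose rankings change with the history.
Nor do they address path independent \emph{completions} in matching with
contracts, for which \cite{HM} give partial results.

\appendix
\section{Proofs}

A component \emph{accepts} $P$ if $P$ is its set of acceptable items. Its
quota is then $|P|$ unless we say otherwise. Components that we do not
mention accept nothing. The tests below that use one or two acceptable items
are adapted from \cite{HM}. We begin with Theorem~\ref{t:all}, since
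Theorem~\ref{t:main} relies on it. Claim~\ref{c:pool} is the necessity of its
condition (i).

\subsection{Proof of Theorem~\ref{t:all}}

Throughout this subsection, $N=U(h')\setminus U(h)$.

\begin{lemma}\label{l:arrow}
If the same components generate $h$ from $Y$ and $h'$ from $Y'\supseteq Y$,
then $h\to h'$. Conversely, if $h\to h'$, there are components that generate
$h$ from $Y$ and $h'$ from $Y\cup N$, for each menu $Y\supseteq U(h)$ that is
disjoint from $N$.
\end{lemma}

\begin{proof}
If $j$ gains, then in the run on $Y$ it passes over an acceptable, offered
item of $Z'_j\setminus Z_j$. It ranks that item below all of $Z_j$, and
$|Z_j|$ is the smaller of its quota and $Q(h_{<j})$. Its quota is at least
$|Z'_j|$, which gives the required inequality. Symmetrically, if $j$ drops,
it ranks an item of $Z_j\setminus Z'_j$ below all of $Z'_j$, and the other
inequality holds. The two rankings are incompatible, so $j$ does not do both.

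For the converse, let $j$ accept $Z_j\cup Z'_j$ with quota
$r_j=\max\{|Z_j|,|Z'_j|\}$. Let it rank $Z_j$ on top if it gains, and $Z'_j$
on top otherwise. Consider the run on $Y$ after $h_{<j}$. If $j$ does not
gain, the acceptable items offered to it are exactly those of $Z_j$, and it
picks them all. If it gains, then $\min\{r_j,Q(h_{<j})\}=|Z_j|$, so again it
picks $Z_j$. The same argument, with drops in place of gains, shows that it
picks $Z'_j$ from $Y\cup N$ after $h'_{<j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
\textbf{Necessity:} Let $h\to h'$ be stage-$k$ histories, and let
$x\in A(h')\setminus(U(h)\cup U(h'))$. Take the first $k-1$ components from
Lemma~\ref{l:arrow}. Given a finite set $P\ni x$ that is disjoint from $N$,
let component $k$ accept $P$ and rank $x$ last in it. Compare the menus
$Y=U(h)\cup P$ and $Y\cup N$. By substitutes, if $k$ picks $x$ at $h'$, then
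it picks $x$ at $h$. We use this three times.
\begin{enumerate}[label=(\alph*)]
\item Taking $P=\{x\}$ shows that $x\in A(h)$.
\item We have $A(h)\setminus N\subseteq A(h')$. Otherwise, take
$a\in A(h)\setminus N$ outside $A(h')$, $P=\{a,x\}$ and quota one. Then $k$
picks $x$ at $h'$ but $a$ at $h$.
\item We have $Q(h)\ge\min\{Q(h'),|A(h)\setminus N|\}$. Otherwise, take
$P\subseteq A(h)\setminus N$ with $x\in P$ and $|P|=Q(h)+1$. By (b), $k$ picks
all of $P$ at $h'$. It picks $P-x$ at $h$.
\end{enumerate}
For each stage-$k$ history $h'$ we have $o_k\to h'$, since nobody gains or
drops. Applying (a) and (b) to this pair gives (i). Under the hypotheses of
(ii), condition (i) supplies an item $x$ as above, and (a)--(c) give the
conclusion.

\medskip\noindent\textbf{Sufficiency:} We show by induction on $k$ that the
composition of the first $k$ components satisfies substitutes. Let
$Y\subseteq Y'$ generate the stage-$k$ histories $h$ and $h'$. Then
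$h\to h'$, and $Y\cap N=\emptyset$ by the induction hypothesis. It suffices
to show that an item $x\in Y\setminus(U(h)\cup U(h'))$ that $k$ picks from
$Y'$ is also picked from $Y$.

By (i), $x\in B_k$, so (ii) applies. Together, (i) and (ii) give
\[
x\in Y\cap A(h)\subseteq A(h)\setminus N\subseteq A(h').
\]
So the position of $x$ in $k$'s ranking of $Y\cap A(h)$ is at most its
position in $Y'\cap A(h')$, which is at most both $k$'s quota and $Q(h')$.
The former position is also at most $|A(h)\setminus N|$, and hence at most
$Q(h)$. Thus $k$ picks $x$ from $Y$.
\end{proof}

\subsection{Proofs From Section~\ref{s:main}}

\begin{proof}[Proof of Proposition~\ref{p:menu}]
Take menus $Y_1\subseteq Y_2\subseteq\cdots$ with union $X$. There are
countably many pairs $(h,I)$. After passing to a diagonal subsequence, the
truth value of ``$I\in\F(Y_l,h)$'' is eventually constant for each pair. Let
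$\F(h)$ be the limiting family. It is hereditary, and it is private if the
original families are. For an exclusion protocol, we also make each statement
``$a\in A(Y_l,h)$'' and ``$Q(Y_l,h)\ge c$'' eventually constant. The limit is
then an exclusion protocol.

Fix components and a menu $Y$. Make all items outside $Y$ unacceptable to
everyone. This does not change the choice from $Y$ under either protocol. By
consistency, the menu-dependent composition makes the same choice from $Y$ as
from any $Y_l\supseteq Y$. Its run on $Y_l$ consults only pairs $(h,I)$ made
up of subsets of $Y$, and there are finitely many of these. For large $l$, it
is therefore the run of the limiting protocol on $Y$.
\end{proof}

\begin{proof}[Proof of Claims~\ref{c:caps} and~\ref{c:reuse}]
We construct $q_k$ and $T_k$ by induction on $k$. We also show that, at a
rich stage $j$, each history $h$ satisfies
\begin{equation}\label{e:IH}
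Q(h)=q_j(s(h)),\quad\text{and if this is positive, then }A(h)=V(h)
\text{ and }B_j\text{ is large.}
\end{equation}
Suppose that \eqref{e:IH} holds for all $j<k$. Then each stage-$k$ history
$h$ has a feasible size vector and satisfies
$\tau_a^{s(h)}(S_a(h))=S_a(h)$. We start with two observations.

\medskip\noindent\textbf{Filling:} Let $s\in\NN^{k-1}$ be feasible, let
$S\subseteq\supp s$ satisfy $\tau_a^s(S)=S$, and let $F$ be a finite set of
at most $2m+2$ items. Then there is a history $g$ with $s(g)=s$,
$S_a(g)=S$ and $U(g)\cap F\subseteq\{a\}$, in which no item other than $a$ is
picked twice.

To build it, give $a$ to each $j\in S$, and complete the set of each $j$ with
unused items of $B_j\setminus(F+a)$. There are enough of these. If $s_j>0$,
then $B_j$ and $A(g_{<j})$ are large and $Q(g_{<j})\ge s_j$, so
$s_1+\dots+s_j\le m$ by the definition of $m$.

\medskip\noindent\textbf{Comparison:} Let $s(h)\preceq s(h')$. Then $h\to h'$
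if $U(h)$ and $U(h')$ are disjoint. The same is true if
$U(h)\cap U(h')=\{a\}$ and
\begin{equation}\label{e:nogain}
a\notin A(h_{<j})\quad\text{for each }j\in S_a(h')\setminus S_a(h).
\end{equation}
In both cases nobody gains, and the inequality for drops is the definition of
$\preceq$.

\medskip
If $B_k=\emptyset$, then no stage-$k$ history is open, by
Claim~\ref{c:pool}, and we take $q_k=0$ and $T_k=\emptyset$. So suppose that
$B_k\ne\emptyset$. Call a stage-$k$ history $h$ \emph{regular} if
$B_k\not\subseteq U(h)$. Open histories are regular. Put $c(h)=Q(h)$ if $h$
is open, and $c(h)=0$ otherwise. If $h\to h'$, $c(h')>0$ and
$B_k\not\subseteq U(h)\cup U(h')$, then Theorem~\ref{t:all} gives
\begin{equation}\label{e:step}
c(h)\ge c(h')\quad\text{and}\quad A(h)\cap U(h)\subseteq A(h').
\end{equation}
For the inequality, note that $|A(h)\setminus N|\ge m\ge Q(h')$ if stage $k$
is rich, and that both caps are infinite if it is uncapped.

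\medskip\noindent\textbf{Caps:} Let $h$ and $h'$ be regular, with
$s(h)\preceq s(h')$. Choose $x\in B_k\setminus U(h)$ and
$x'\in B_k\setminus U(h')$, and put $F=U(h)\cup U(h')\cup\{x,x'\}$. Filling
with $S=\emptyset$ gives a history $g$ that avoids $F$ and has $s(g)=s(h)$.
Then $h\to g\to h'$, so $c(h)\ge c(g)\ge c(h')$ by \eqref{e:step}.

In particular, $c$ depends only on the size vector among regular histories.
By filling, each feasible vector is the size vector of a regular history. So
$q_k(s(h))=c(h)$ defines $q_k$ on feasible vectors, and \eqref{e:Q} holds.
The values of $q_k$ elsewhere are irrelevant.

\medskip\noindent\textbf{Reuse:} Let $h$ and $h'$ be open, with
$s(h)\preceq s(h')$. We show that
\begin{equation}\label{e:reuse}
\text{if $a\in A(h)\cap U(h)$ satisfies \eqref{e:nogain}, then }a\in A(h').
\end{equation}
Choose $x$, $x'$ and $F$ as before, and note that $x\ne a$. If $x'=a$, we are
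done by Claim~\ref{c:pool}. Otherwise, filling gives $g$ with $s(g)=s(h)$,
$S_a(g)=S_a(h)$ and $U(g)\cap F=\{a\}$. It is regular and has the sizes of
$h$, so it is open. By \eqref{e:IH}, $a$ is offered to the same components
along $g$ as along $h$. Hence $h\to g\to h'$, and two applications of
\eqref{e:step} give \eqref{e:reuse}.

Put $T_k(s,\emptyset)=B_k$. For $S\ne\emptyset$, put $a$ in $T_k(s,S)$ if
$B_k=\{a\}$, or if $a\in A(h)$ for some open $h$ with $s(h)=s$ and
$S_a(h)=S$. When $B_k=\{a\}$, no open history uses $a$. So
Claim~\ref{c:pool} and \eqref{e:reuse} give $A(h)=V(h)$ at each open history.

We next verify \eqref{e:R} for component $k$. Coordinates beyond $k$ play no
role, so let $s\preceq s'$ have length $k$. Take $W$ and $W'$ as in
\eqref{e:R}, with $k\in\tau_a^s(W)\cap W'$. Put $S=\tau_a^s(W)_{<k}$ and
$S'=\tau_a^{s'}(W')_{<k}$. We need $a\in T_k(s'_{<k},S')$.

This is immediate if $B_k=\{a\}$. If $S=\emptyset$, then $a\in B_k$ and
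$a\notin B_j$ for each $j\in W_{<k}$. Then $S'=\emptyset$ too, and we are
done. In the remaining case, take $x\in B_k-a$. Filling gives histories $h$
and $h'$ that avoid $x$, with sizes $s_{<k}$ and $s'_{<k}$, in which $a$ is
held by $S$ and $S'$. They are open because $s_k,s'_k>0$. Each
$j\in S'\setminus S$ lies in $W\setminus\tau_a^s(W)$, so \eqref{e:nogain}
holds. By \eqref{e:reuse}, $a\in A(h')=V(h')$, as required.

\medskip
Finally, suppose that stage $k$ is rich. Then a history that is not open
offers nothing. If $B_k$ is nonempty, it is large, so all histories are
regular. Thus \eqref{e:IH} holds for $j=k$.
\end{proof}

For sufficiency, we extend \eqref{e:R} to requests from components that were
not previously offered the item. Fix a monotone cardinal protocol and an item
$a$, which we drop from the notation $\tau^s_a$. Say that $j$ is
\emph{blocked at} $(s,W)$ if $a\notin T_j(s_{<j},\tau^s(W)_{<j})$.

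\begin{lemma}\label{l:block}
Let $s\preceq s'$, $W\subseteq\supp s$ and $W'\subseteq\supp s'$. If each
member of $W'\setminus W$ is blocked at $(s,W)$, then
$\tau^s(W)\cap W'\subseteq\tau^{s'}(W')$.
\end{lemma}

\begin{proof}
We use induction on $|W'\setminus W|$. The base case is \eqref{e:R}.
Otherwise, let $j=\max(W'\setminus W)$. Obtain $d$ from $s$ by replacing
$s_j$ with $\max\{s_j,1\}$, and let $u=\sigma(d)$. Then $u_{<j}=s_{<j}$ and
$s\preceq u$. Also $u\preceq s'$, because $u\le d$, $s\preceq s'$ and
$s'_j\ge1$. By \eqref{e:Q}, $q_l(u_{<l})\ge q_l(s'_{<l})\ge1$ for each
$l\in W'$. So $\supp u$ contains $j$ and all of $W\cap W'$.

Let $W_1=W\cap\supp u$. By \eqref{e:R},
\[
\tau^s(W)\cap W'\subseteq\tau^s(W)\cap W_1\subseteq\tau^u(W_1).
\]
The pairs $(u,W_1+j)$ and $(s,W)$ agree below $j$, so each member of
$W'\setminus W$ is blocked at $(u,W_1+j)$. In particular,
$\tau^u(W_1+j)=\tau^u(W_1)$. Since
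$W'\setminus(W_1+j)=(W'\setminus W)-j$, the induction hypothesis applied to
$(u,W_1+j)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textbf{Necessity:} Claims~\ref{c:caps} and~\ref{c:reuse} provide a monotone
cardinal protocol. It agrees with the given one at open histories and, by
\eqref{e:IH}, at all histories of rich stages. Any other history $h$ belongs
to stage $n$, and has $q_n(s(h))=0$ or $B_n\subseteq U(h)$. Neither protocol
offers a new item there. So the two are equivalent.

\medskip\noindent\textbf{Sufficiency:} Under a monotone cardinal protocol,
let $Y\subseteq Y'$ generate the histories $h$ and $h'$ of length $n$, with
size vectors $s$ and $s'$. Put $P_k=Y\cap V(h_{<k})$ and
$P'_k=Y'\cap V(h'_{<k})$. We show by induction on $k$ that
\begin{equation}\label{e:suff}
s'_k\ge\min\{s_k,\,q_k(s'_{<k})\}\quad\text{and}\quad
Z'_k\cap P_k\subseteq Z_k.
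\end{equation}
This is trivial if $q_k(s'_{<k})=0$. Otherwise, the induction hypothesis
gives $s_{<k}\preceq s'_{<k}$, so $q_k(s_{<k})\ge q_k(s'_{<k})\ge1$.

Let $a\in P_k$. Consider the feasible vectors
$u=(s_{<k},1)\preceq u'=(s'_{<k},1)$ and the sets $W=S_a(h_{<k})+k$ and
$W'=S_a(h'_{<k})+k$. We have $\tau_a^u(W)=W$ and
$\tau_a^{u'}(W')_{<k}=S_a(h'_{<k})$. If $j\in W'\setminus W$, then
$a\in Z'_j\setminus Z_j$, so $a\notin P_j$ by the induction hypothesis. As
$a\in Y$, this means that $j$ is blocked at $(u,W)$. By Lemma~\ref{l:block},
$k\in\tau_a^{u'}(W')$, that is, $a\in P'_k$.

Thus $P_k\subseteq P'_k$. In the run on $Y'$, component $k$ faces a weakly
larger set and a weakly smaller cap. Both parts of \eqref{e:suff} follow from
responsiveness.

Now let $x\in Y\cap U(h')$, and let $k$ be its first holder in $h'$. Then
$x\in B_k$. Either $x\in U(h_{<k})$, or else $x\in P_k$ and so $x\in Z_k$. In
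both cases $x\in U(h)$, which proves substitutes.
\end{proof}

\subsection{Proofs From Section~\ref{s:sm}}

\begin{proof}[Proof of Proposition~\ref{p:sm}]
\textbf{Necessity:} By \eqref{e:IH}, the protocol is monotone cardinal, and
filling and comparison apply to histories of length $n$.

Suppose that some item is picked twice in such a history $h'$. Filling gives
a history $h$ with the same sizes, disjoint from $h'$, and without repeated
items. Then $h\to h'$ and $|U(h)|>|U(h')|$. By Lemma~\ref{l:arrow}, this
contradicts size monotonicity. So the protocol is private.

Given $d\le d'$, filling gives disjoint histories $h$ and $h'$ with sizes
$\sigma(d)\preceq\sigma(d')$. Again $h\to h'$, so
$\sum_k\sigma_k(d)=|U(h)|\le|U(h')|=\sum_k\sigma_k(d')$.

\medskip\noindent\textbf{Sufficiency:} Path independence follows from
Theorem~\ref{t:main}. Let $Y\subseteq Y'$ generate the size vectors $s$ and
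$s'$. By \eqref{e:suff}, $s\preceq s'$, so $s=\sigma(s)$ and
$s'=\sigma(s\vee s')$. As the protocol is private,
$|C(Y)|=\sum_ks_k\le\sum_ks'_k=|C(Y')|$.
\end{proof}

\subsection{Remaining Proofs From Section~\ref{s:scarce}}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
We apply Theorem~\ref{t:all} at stage 2, with $K=E(\emptyset)$ and
$B=X\setminus K$. The inequality on caps is automatic. The first component
cannot gain, so $Z\to Z'$ if and only if $|Z|\le|Z'|$.

Call a set \emph{small} if it has at most $|X|-2$ items. A pair to which (ii)
applies has $Z\cup Z'\ne X$. So either both sets are small, or
$Z\subseteq Z'=X-x$ for some $x$. Given (i) for small sets, the instances of
(i) and (ii) that involve the sets $X-x$ amount to the second condition of
the proposition. The first condition directly implies (i) and (ii) for small
sets. It remains to prove the converse of this implication. All sets below
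are small.

If $B\subseteq Z$, then $Z$ is not open, by (i). So consider $Z$ and $Z'$
with $|Z|\le|Z'|$ and items $x\in B\setminus Z$ and $x'\in B\setminus Z'$.
There is a set $G$ of size $|Z|$ that avoids $x$ and $x'$. If $Z'$ is open,
then (ii) shows that $G$, and hence $Z$, is open. So there is a threshold $t$
such that a set not containing $B$ is open exactly when its size is below
$t$.

Suppose further that $Z'$ is open and $a\in Z\setminus E(Z)$. Then
$a\notin E(Z')$. If $a=x'$, this is (i). Otherwise, choose $G$ to contain $a$
and apply (ii) twice.

Let $T^l$ be the union of $Z\setminus E(Z)$ over the open sets $Z$ of size at
most $l$. These sets increase with $l$. By the last paragraph,
$Z'\setminus E(Z')=Z'\cap T^{|Z'|}$ for each open $Z'$. Finally, take an open
$Z$, with $a$ and $x$ as above. A set $Z'$ of the same size that avoids $a$
and $x$ is open. So $a\notin Z'\cup E(Z')$, and $a\in B$ by (i). Hence
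$T^l\cap K=\emptyset$. With (i), this gives the required form of $E$.
\end{proof}

A \emph{swap} replaces one item of an allocation with an unused item, in such
a way that the result is an allocation. Swaps are reversible. Theorem~3 of
\cite{Han} says the following. Take matroids on a finite set, and two lists
of pairwise disjoint bases, with one basis for each matroid. The lists are
connected by single-element exchanges through such lists if and only if each
element that lies in every basis of the union of the matroids has the same
holder in both.

\begin{lemma}\label{l:swap}
If each $M_j$ is a matroid, then two allocations are connected by swaps if
and only if they are alike.
\end{lemma}

\begin{proof}
A swap preserves sizes, and neither of the two items involved is
indispensable. Conversely, let $h$ and $g$ be alike, with size vector $s$.
For each item of $U(h)$ that is not indispensable, choose an allocation with
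size vector $s$ that omits it. Let $X_0$ be a finite set that contains the
items of $h$, $g$ and these allocations. Restrict each $M_j$ to the subsets
of $X_0$ of size at most $s_j$.

The lists of disjoint bases of these matroids are the allocations in $X_0$
with size vector $s$. Their unions are the bases of the union matroid. By the
choice of $X_0$, the items common to all of them are exactly the
indispensable ones. So the cited theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:private}]
\textbf{Necessity of (P1):} Fix a stage-$k$ history $h$, and let each $j<k$
accept $Z_j$. A menu $P$ that is disjoint from $U(h)$ generates $o_k$, while
$P\cup U(h)$ generates $h$. Let $G_o(P)$ and $G_h(P)$ be the picks of
component $k$ in these two runs. Since the composition satisfies substitutes,
so does $G_h$, and $G_h(P)\subseteq G_o(P)$.

We first show that $\F(h)$ is a matroid. By the circuit axioms
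\citep[Section~1.1]{Ox}, applied on each finite set, it suffices to prove the
following. If $D\ne D'$ are minimal finite subsets of $X\setminus U(h)$ that
are not in $\F(h)$, and $e\in D\cap D'$, then $(D\cup D')-e\notin\F(h)$.
Suppose otherwise, and take $x\in D'\setminus D$. Let $k$ accept $D\cup D'$,
with $D-e$ on top, $e$ next and $x$ last. Then $x\in G_h(D\cup D')$ but
$x\notin G_h(D')$, a contradiction. In particular, $M_k$ is a matroid.

Letting $k$ accept any $I\in\F(h)$ gives $I=G_h(I)\subseteq G_o(I)$. So
$\F(h)\subseteq M_k$. Put $Q(h)=\sup\{|I|:I\in\F(h)\}$. If (P1) fails, take a
minimal $I\in M_k\setminus\F(h)$ that is disjoint from $U(h)$ and has
$|I|\le Q(h)$. Let $y\in I$. By augmentation in $\F(h)$, there is $x\notin I$
with $I-y+x\in\F(h)$. Let $k$ accept $I+x$ with quota $|I|$, ranking $I-y$,
then $y$, then $x$. Then $x\in G_h(I+x)$ but $G_o(I+x)=I$, a contradiction.

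\medskip\noindent\textbf{Necessity of (P2):} By Lemma~\ref{l:swap}, it
suffices to consider an allocation $g$ obtained from a history $h$ by
swapping $z\in Z_i$ for $y$. We show by induction on $l\ge i$ that the first
$l$ entries of $g$ form a history. For $l=i$ this follows from (P1).

For $l>i$, let each $j\le l$ other than $i$ accept $Z_j$. Let $i$ accept
$Z_i+y$, with $y$ last and quota $|Z_i|$. The menu
$Y'=(Z_1\cup\dots\cup Z_l)+y$ generates $(Z_1,\dots,Z_l)$. By the induction
hypothesis, $Y'-z$ generates $g_{<l}$. By substitutes, all of $Z_l$ is chosen
from $Y'-z$. Only $l$ accepts these items, so $Z_l\in\F(g_{<l})$.

\medskip\noindent\textbf{Necessity of (P3):} Let the histories belong to
stage $k$, and let $y$ be the added item. Let each $j<k$ accept
$Z_j\cup Z'_j$ with $Z'_j$ on top, and let $k$ accept $I$. The menu
$Y=U(h)\cup I$ generates $h$, and $Y+y$ generates $(h',I)$. By substitutes,
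$k$ picks $I$ at $h$.

\medskip\noindent\textbf{Sufficiency:} We first extend (P3). Let $h$ and $h'$
be stage-$k$ histories such that
\begin{enumerate}[label=(\alph*)]
\item no item used by both has a later holder in $h$ than in $h'$, and
\item $|Z'_j|\ge\min\{|Z_j|,Q(h'_{<j})\}$ for each $j<k$.
\end{enumerate}
We claim that each $I\in\F(h')$ that is disjoint from $U(h)$ belongs to
$\F(h)$.

Suppose that $h\ne h'$, and let $i$ be the first index at which they differ.
By (b), $|Z'_i|\ge|Z_i|$. By (a) and privacy, $Z'_i\setminus Z_i$ is disjoint
from $U(h)$. We define a history $g$ as follows.
\begin{description}
\item[Case 1 ($|Z'_i|>|Z_i|$):] By (P1), $Z_i+y\in\F(h_{<i})$ for some
$y\in Z'_i\setminus Z_i$. Let $g$ be an increment of $h$ that adds $y$ to
$Z_i$.
\item[Case 2 ($|Z'_i|=|Z_i|$):] Take $z\in Z_i\setminus Z'_i$. By
augmentation, $Z_i-z+y\in M_i$ for some $y\in Z'_i\setminus Z_i$. Let $g$
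result from this swap. It is a history by (P2).
\end{description}
In both cases $I$ is disjoint from $U(g)$. Moreover, $I\in\F(g)$ implies
$I\in\F(h)$. This is (P3) in Case~1, and (P2) applied to $(g,I)$ and $(h,I)$
in Case~2. The pair $(g,h')$ again satisfies (a) and (b): the only new item
has the same holder in both, and the only set that can grow stays within size
$|Z'_i|$. Also, $g$ agrees with $h'$ before $i$, and its $i$th entry contains
one more item of $Z'_i$. Repeating the step therefore reaches $h'$ after
finitely many rounds, which proves the claim.

Now let $Y\subseteq Y'$ generate the histories $h$ and $h'$ of length $n$. We
show by induction on $k$ that
\begin{equation}\label{e:priv}
Z'_k\cap Y\subseteq Z_1\cup\dots\cup Z_k\quad\text{and}\quad
|Z'_k|\ge\min\{|Z_k|,\,Q(h'_{<k})\}.
\end{equation}
The inclusions yield substitutes. Put $P=Y\setminus U(h_{<k})$ and
$P'=Y'\setminus U(h'_{<k})$. By the induction hypothesis, $P\subseteq P'$,
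and the claim applies to $h_{<k}$ and $h'_{<k}$. Let $r$ be the quota of
component $k$. Rank and span refer to $M_k$.

Take $x\in Z'_k\cap P$, and let $L$ be the set of items that $k$ ranks above
$x$. Since $x$ is picked from $P'$, the set $L\cap P'$ does not span $x$ and
has rank below $\min\{r,Q(h'_{<k})\}$. Let $J\subseteq L\cap P$ be what $k$
has picked from $P$ when it reaches $x$. Then $J+x\in M_k$ and
$|J+x|\le\min\{r,Q(h'_{<k})\}$. So $J+x\in\F(h'_{<k})$, and by the claim
$J+x\in\F(h_{<k})$. Hence $x\in Z_k$, which proves the inclusion in
\eqref{e:priv}.

Finally, $|Z'_k|$ is the least of $Q(h'_{<k})$, $r$, and the rank of the
acceptable items in $P'$. The last two are at least $|Z_k|$, which proves the
inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hard}]
Satisfiability is NP-complete for formulas in which each clause is
\emph{positive}, with no negated variable, or \emph{negative}, with only
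negated variables \citep[problem LO2]{GJ}. Given such a formula, let $X$
consist of its variables and three further items $a$, $b$ and $x$. The first
$n-1$ components are the positive clauses, then the negative clauses, and
then a \emph{tester}. The pool of a clause consists of $a$ and its variables.
The pool of the tester is $\{a,b\}$. There are no caps. The only other
restriction is that a negative clause cannot pick a variable that a positive
clause has picked.

A variable thus goes to the eligible positive clauses that request it if
there are any, and otherwise to the eligible negative clauses that request
it. The items $a$ and $b$ go to all eligible requesters. These choice
functions satisfy substitutes and do not depend on sizes. So the stages are
monotone cardinal, and they preserve path independence.

Let $h=(\{a\},\dots,\{a\},\{b\})$ and $h'=(\{a\},\dots,\{a\},\{a\})$. We show
that they are inseparable if and only if the formula is satisfiable.

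Given a satisfying assignment, let $g$ give each clause one variable that
satisfies it, and give $b$ to the tester. This is a history. We have
$h\to g\to h'\to h$, since the sizes are equal and each step introduces only
unused items. By Theorem~\ref{t:all}, if $x$ is offered at one of these
histories, it is offered at its predecessor in the cycle. So $h$ and $h'$ are
inseparable.

Now suppose that the formula is unsatisfiable. Let $D$ be the set of
stage-$n$ histories in which every clause picks something and the tester does
not pick $a$. Each history in $D$ uses $a$. Otherwise, making true exactly
the variables picked by positive clauses would satisfy the formula.

Let $Y$ generate a history in $D$, and let $Y'\supseteq Y$. Then $a\in Y$, so
the tester rejects $a$ from $Y\cap\{a,b\}$, and hence from $Y'\cap\{a,b\}$.
By \eqref{e:suff}, every clause still picks something from $Y'$. So $Y'$ also
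generates a history in $D$. A last stage that offers nothing on $D$ and
$\{x\}$ elsewhere therefore preserves path independence. It separates
$h\in D$ from $h'\notin D$.
\end{proof}

\end{document}
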